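\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand\Pf{\operatorname{Pf}}
\newcommand\C{\mathbb{C}}
\def\qbinom#1#2{\left[{{#1}\atop{#2}}\right]_{q}}
\title{Pfaffian decomposition for Bailey pairs\\ and Hankel Pfaffians of ternary tree numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Ishikawa, Tagawa and Zeng found the Pfaffian decomposition of a skew-symmetric matrix built from the moments of the little $q$-Jacobi polynomials. We extend their theorem to an arbitrary Bailey pair, and obtain in particular a four-parameter Pfaffian with balanced ${}_4\phi_3$ entries. We then show that the skew-symmetric Hankel matrix of the ternary tree numbers is congruent, by an explicit triangular matrix, to a member of this family at $q=1$. This proves the last open conjecture of their paper, together with three companion conjectures of Ishikawa and Zeng.
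\end{abstract}

\section{Introduction}

The Hankel determinants of the moments $\mu_n$ of classical orthogonal polynomials are given by product formulas. Ishikawa, Tagawa and Zeng \cite{ITZ} observed that the same happens for the Pfaffians of $\bigl((j-i)\mu_{i+j+r}\bigr)$ and $\bigl((q^i-q^j)\mu_{i+j+r}\bigr)$. Their main result \cite[Theorem~3.1]{ITZ} is an explicit Pfaffian decomposition of
\begin{equation}\label{eq:ITZ}
\left((q^i-q^j)\frac{(aq;q)_{i+j+r}}{(abq^2;q)_{i+j+r}}\right)_{i,j\ge0}.
\end{equation}
The resulting Pfaffian evaluation was proved again in \cite{GITZ} and \cite{IZ}. Shen, Li and Yu \cite{SLY} evaluated the analogous Pfaffians for other classical weights, up to the big $q$-Jacobi weight.

Three conjectures were posed in \cite{ITZ}. The first was proved by Ishikawa and Zeng \cite{IZ}, and the second by Ishikawa and Koutschan \cite{IK}. The third, Conjecture~6.3, concerns the ternary tree numbers $\mu_n=\frac1{2n+1}\binom{3n}{n}$, which are not the moments of a classical weight. It states that
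\begin{equation}\label{eq:conj}
\Pf\bigl((j-i)\mu_{i+j-1}\bigr)_{1\le i,j\le 2n}
=\frac1{2^n}\prod_{k=1}^n\frac{(12k-6)!\,(4k-3)!\,(3k-1)!}{(8k-6)!\,(8k-3)!\,(3k-2)!}.
\end{equation}
The October 2026 version of \cite{IZ} records it as open. That paper also contains conjectures of the same kind for the related sequences of Gessel and Xin \cite{GX}. In this paper we generalize the decomposition of \eqref{eq:ITZ} and prove \eqref{eq:conj}.

\smallskip
We follow \cite{AAR,GR} for the symbols $(a)_n$, $(a_1,\dots,a_r;q)_n$, $\qbinom nk$ and ${}_{r+1}\phi_r$, and write $F(a,b;c;z)$ for the Gauss hypergeometric series. We put $1/(q;q)_n=0$ for $n<0$. Parameters are generic, so that no denominator vanishes. Two sequences $(\alpha_n,\beta_n)$ form a {\sl Bailey pair} relative to $e$ if
\begin{equation}\label{eq:pair}
\beta_n=\sum_{k=0}^n\frac{\alpha_k}{(q;q)_{n-k}(eq;q)_{n+k}}\qquad(n\ge0).
\end{equation}

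In Section~\ref{sec:dec} we read off the Pfaffian decomposition of a matrix from a tridiagonal form. This device is well known for classical weights \cite{AFNV,FL,SLY}.

In Section~\ref{sec:main} we attach a skew-symmetric matrix to every Bailey pair and give its decomposition (Theorem~\ref{th:bailey}). The matrix \eqref{eq:ITZ} comes from one particular pair, and Corollary~\ref{cor:AW} adds two free parameters to it. The proofs are in Section~\ref{sec:proof}. Bailey pairs already occur in \cite[Remark~4.2]{ITZ}, as a way to obtain one summation needed there.

Section~\ref{sec:ternary} is the main part of the paper. We prove \eqref{eq:conj} and the conjectures of \cite{IZ} for three further sequences (Corollary~\ref{cor:GX}), and we identify the Bailey pairs behind them (Proposition~\ref{prop:link}). The key step is an identity for differential operators attached to the three roots of a cubic equation. We also use Gauss's contiguous relation, on which Tamm \cite{Ta} and Gessel and Xin \cite{GX} based their evaluations of the corresponding determinants.

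In Section~\ref{sec:open} we discuss the fifth sequence of Gessel and Xin, which our theorem does not cover. The Appendix lists the term ratios used in Section~\ref{sec:ternary}.

\section{Pfaffian decomposition and tridiagonal forms}\label{sec:dec}

Rows and columns are numbered from $0$, and an upper index denotes a row. Let $J_2=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. A {\sl Pfaffian decomposition} of a skew-symmetric matrix $A=(a^i_j)$ is a factorization $A={}^tV\,T\,V$ of the following kind. The matrix $T$ is a direct sum of nonzero multiples of $J_2$, and $V=(v^i_j)$ is block upper triangular with all diagonal blocks equal to $J_2$. By \cite[Theorem~2.2]{ITZ} it is unique, and the entries of $V$ are ratios of subpfaffians of $A$.

\begin{lemma}\label{lem:tri}
Let $U=(u^k_j)_{k,j\ge0}$ be upper unitriangular, and suppose that
\begin{equation}\label{eq:tri}
a^i_j=\sum_{k\ge0}t_k\bigl(u^k_iu^{k+1}_j-u^{k+1}_iu^k_j\bigr).
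\end{equation}
Then $\Pf(a^i_j)_{0\le i,j\le2n-1}=t_0t_2\cdots t_{2n-2}$. If all $t_{2k}$ are nonzero, the Pfaffian decomposition of $A$ is given by $T=\bigoplus_{k\ge0}t_{2k}J_2$ and
\begin{equation}\label{eq:V}
v^{2k}_j=u^{2k+1}_j,\qquad
v^{2k+1}_j=-u^{2k}_j+u^{2k}_{2k+1}u^{2k+1}_j+\frac{t_{2k+1}}{t_{2k}}u^{2k+2}_j .
\end{equation}
\end{lemma}

\begin{proof}
We have $A={}^tUBU$, where $B$ is the skew-symmetric tridiagonal matrix with superdiagonal $t_0,t_1,\dots$. Since $U$ is triangular, the same relation holds for the leading blocks of order $2n$. This gives the Pfaffian.

Let $u^k$ and $v^k$ denote the rows of $U$ and $V$, and put $(u\wedge v)_{ij}=u_iv_j-v_iu_j$. Then
\[
t_{2k}\,v^{2k}\wedge v^{2k+1}=t_{2k}\,u^{2k}\wedge u^{2k+1}+t_{2k+1}\,u^{2k+1}\wedge u^{2k+2}.
\]
Summing over $k$ gives ${}^tVTV=A$. The block shape of $V$ is clear from \eqref{eq:V}.
\end{proof}

For nonzero $\gamma_i$, the matrix $(\gamma_i\gamma_ja^i_j)$ again has the form \eqref{eq:tri}, with
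\begin{equation}\label{eq:scale}
u^k_j\text{ replaced by }\gamma_ju^k_j/\gamma_k,\qquad t_k\text{ replaced by }\gamma_k\gamma_{k+1}t_k .
\end{equation}

\section{The Pfaffian of a Bailey pair}\label{sec:main}

\begin{theorem}\label{th:bailey}
Let $(\alpha_n,\beta_n)$ be any Bailey pair relative to $e$, and let
\begin{equation}\label{eq:A}
a^i_j=\frac{q^i-q^j}{(eq;q)_{i+j}}\sum_{k\ge0}(q^{-i},q^{-j};q)_k\,(eq^{i+j+1})^k\beta_k .
\end{equation}
Then \eqref{eq:tri} holds with
\[
u^k_j=\qbinom jk\frac1{(eq^{2k};q)_{j-k}},\qquad
t_k=\frac{e^kq^{k(k+1)}(q;q)_k(q;q)_{k+1}}{(eq;q)_{2k}(eq;q)_{2k+1}}\,\alpha_k .
\]
Hence $\Pf(a^i_j)_{0\le i,j\le2n-1}=\prod_{k=0}^{n-1}t_{2k}$. If all $\alpha_{2k}$ are nonzero, then \eqref{eq:V} gives the Pfaffian decomposition of $(a^i_j)$.
\end{theorem}

A very-well-poised choice of $\alpha_k$ leads to the following result.

\begin{corollary}\label{cor:AW}
The matrix with entries
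\[
a^i_j=(q^i-q^j)\frac{(aq;q)_{i+j}}{(abq^2;q)_{i+j}}\;
{}_4\phi_3\left[{{q^{-i},\,q^{-j},\,bq,\,cd/abq^2}\atop{c,\;d,\;q^{-i-j}/a}};q,q\right]
\]
has the form \eqref{eq:tri} with
\begin{align*}
u^k_j&=\qbinom jk\frac{(aq^{k+1};q)_{j-k}}{(abq^{2k+1};q)_{j-k}},\\
t_k&=\frac{a^kq^{k(k+1)}(q,aq;q)_{k+1}(bq;q)_k}{(abq^{k+1};q)_k(abq^2;q)_{2k+1}}
\cdot\frac{(abq^2/c,abq^2/d;q)_k}{(c,d;q)_k}\left(\frac{cd}{abq^2}\right)^k .
\end{align*}
In particular,
\begin{align*}
\Pf(a^i_j)_{0\le i,j\le2n-1}
&=\left(\frac{cd}{bq^2}\right)^{n(n-1)}q^{n(n-1)(4n+1)/3}\\
&\quad\times\prod_{k=0}^{n-1}\frac{(q,aq;q)_{2k+1}(bq,abq^2/c,abq^2/d;q)_{2k}}{(abq^2;q)_{2(k+n)-1}(c,d;q)_{2k}} .
\end{align*}
\end{corollary}

If $cd=abq^2$, the ${}_4\phi_3$ equals $1$ and $c,d$ disappear from $t_k$. Replacing $a$ by $aq^r$ and multiplying the matrix by $(aq;q)_r/(abq^2;q)_r$, we then obtain \eqref{eq:ITZ}. By uniqueness of the decomposition, this case is \cite[Theorem~3.1]{ITZ}. The bordered matrix of \cite[Theorem~4.3]{ITZ} is obtained by adjoining an index $-1$ with $u^{-1}_j=\delta^{-1}_j$ and a suitable $t_{-1}$.

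\begin{remark}
Corollary~\ref{cor:AW} lies at the Askey--Wilson level. Its product has the shape of Gustafson's integral \cite{Gu} at $t=q^2$, and a tridiagonal skew-symmetric operator for the Askey--Wilson polynomials was given by Koornwinder \cite{Ko}. Neither result is used here.
\end{remark}

We shall also need the case $q=1$ of Theorem~\ref{th:bailey}, which we state in terms of $\alpha_k$. The matrix
\begin{equation}\label{eq:q1}
b^i_j=(j-i)\sum_{k\ge0}\frac{i!\,j!\,\alpha_k}{(i-k)!\,(j-k)!\,(c+1)_{i+k}(c+1)_{j+k}}
\end{equation}
has the form \eqref{eq:tri} with
\begin{equation}\label{eq:q1ut}
u^k_j=\binom jk\frac1{(c+2k)_{j-k}},\qquad t_k=\frac{k!\,(k+1)!\,\alpha_k}{(c+1)_{2k}(c+1)_{2k+1}} .
\end{equation}

\section{Proof of Theorem~\ref{th:bailey}}\label{sec:proof}

We first apply a terminating case of Bailey's lemma \cite{An}. Substitute \eqref{eq:pair} into \eqref{eq:A} and interchange the sums. The inner sum is evaluated by the $q$-Chu--Vandermonde formula:
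\[
\sum_{l\ge k}\frac{(q^{-i},q^{-j};q)_l(eq^{i+j+1})^l}{(q;q)_{l-k}(eq;q)_{l+k}}
=\frac{(q^{-i},q^{-j};q)_k(eq^{i+j+1})^k(eq;q)_{i+j}}{(eq;q)_{i+k}(eq;q)_{j+k}} .
\]
Put $m^k_i=(q;q)_i/\{(q;q)_{i-k}(eq;q)_{i+k}\}$. Then
\begin{align}
a^i_j&=(q^i-q^j)\sum_{k\ge0}\frac{(q^{-i},q^{-j};q)_k(eq^{i+j+1})^k}{(eq;q)_{i+k}(eq;q)_{j+k}}\,\alpha_k\label{eq:alpha}\\
&=(q^i-q^j)\sum_{k\ge0}e^kq^{k^2}\alpha_k\,m^k_im^k_j .\label{eq:alpha2}
\end{align}
On the other hand,
\[
u^k_j=\frac{(eq;q)_{2k}}{(q;q)_k}\cdot\frac{1-eq^{j+k}}{1-eq^{2k}}\,m^k_j,\qquad
u^{k+1}_j=\frac{(eq;q)_{2k+1}}{(q;q)_{k+1}}\,(1-q^{j-k})\,m^k_j,
\]
and
\[
(1-eq^{i+k})(1-q^{j-k})-(1-q^{i-k})(1-eq^{j+k})=q^{-k}(q^i-q^j)(1-eq^{2k}).
\]
Therefore
\begin{equation}\label{eq:wedge}
u^k_iu^{k+1}_j-u^{k+1}_iu^k_j=\frac{(eq;q)_{2k}(eq;q)_{2k+1}}{q^k(q;q)_k(q;q)_{k+1}}\,(q^i-q^j)\,m^k_im^k_j .
\end{equation}
Comparison with \eqref{eq:alpha2} proves \eqref{eq:tri}, and Lemma~\ref{lem:tri} gives the rest of the theorem. Putting $e=q^c$ in \eqref{eq:wedge} and letting $q\to1$ proves \eqref{eq:q1ut} for the matrix \eqref{eq:q1}.\qed

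\begin{proof}[Proof of Corollary~\ref{cor:AW}]
Take $e=abq$ and
\[
\alpha_k=\frac{1-eq^{2k}}{1-e}\cdot\frac{(e,bq,eq/c,eq/d;q)_k}{(q,aq,c,d;q)_k}\left(\frac{cd}{ebq^2}\right)^k .
\]
The sum in \eqref{eq:alpha} is $1/\{(eq;q)_i(eq;q)_j\}$ times a terminating very-well-poised ${}_8\phi_7$. By Watson's transformation \cite[(III.18)]{GR} this sum equals
\[
\frac{(aq;q)_{i+j}}{(aq;q)_i(aq;q)_j(eq;q)_{i+j}}\;
{}_4\phi_3\left[{{q^{-i},\,q^{-j},\,bq,\,cd/eq}\atop{c,\;d,\;q^{-i-j}/a}};q,q\right].
\]
Now apply \eqref{eq:scale} with $\gamma_i=(aq;q)_i$. For the last formula, use
\[
\prod_{k=0}^{n-1}(abq^{2k+1};q)_{2k}(abq^2;q)_{4k+1}=\prod_{k=0}^{n-1}(abq^2;q)_{2(k+n)-1}.\qedhere
\]
\end{proof}

\section{Hankel Pfaffians of ternary tree numbers}\label{sec:ternary}

The series $g=\sum_{n\ge0}\frac1{2n+1}\binom{3n}nx^{-n}$ satisfies
\begin{equation}\label{eq:cubic}
g^3-xg+x=0 .
\end{equation}
By Lagrange inversion, the coefficients of $x^{-n}$ in $g$, $g^2$, $g+g^2$ and $3g-g^2$ are, respectively,
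\begin{align*}
\mu^{(1)}_n&=\frac1{2n+1}\binom{3n}n,&\mu^{(2)}_n&=\frac1{n+1}\binom{3n+1}n,\\
\mu^{(3)}_n&=\frac2{n+1}\binom{3n}n,&\mu^{(4)}_n&=\frac2{(n+1)(2n+1)}\binom{3n}n .
\end{align*}
These are the first four Gessel--Xin sequences of \cite{IZ}. Put $r=1$ for $s=1,3,4$, and $r=0$ for $s=2$.

\begin{theorem}\label{th:GX}
For $s=1,2,3,4$, the matrix $A^{(s)}=\bigl((j-i)\mu^{(s)}_{i+j+r}\bigr)_{i,j\ge0}$ has the form \eqref{eq:tri} with $t_m=t^{(s)}_m$, where
\begin{align*}
t^{(1)}_m&=\frac{(3m+4)\,(6m+6)!\,(2m+1)!}{4\,(4m+2)!\,(4m+5)!},\\
t^{(2)}_m&=\frac{(2m+1)\,(6m+10)!\,(2m+2)!}{6(3m+4)(6m+5)\,(4m+3)!\,(4m+7)!},\\
t^{(3)}_m&=\frac{4(m+1)\,(6m+15)!\,(2m+5)!}{3(6m+13)\,(4m+8)!\,(4m+11)!},\\
t^{(4)}_m&=\frac{24(m+1)(2m+3)(3m+4)(3m+5)(3m+7)\,(6m+6)!\,(2m+5)!}{(4m+5)!\,(4m+10)!}.
\end{align*}
\end{theorem}

The matrix $U$ is given in Proposition~\ref{prop:link}, so \eqref{eq:V} yields the whole Pfaffian decomposition. Multiplying the $t_{2k}$, we obtain the formulas conjectured in \cite{ITZ} and \cite{IZ}.

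\begin{corollary}\label{cor:GX}
The identity \eqref{eq:conj} holds for all $n\ge1$. Moreover, with $1\le i,j\le2n$,
\begin{align*}
\Pf\bigl((j-i)\mu^{(2)}_{i+j-2}\bigr)&=12^{-n}\prod_{k=0}^{n-1}\frac{(12k+10)!\,(4k+2)!\,(4k+1)}{(8k+3)!\,(8k+7)!\,(3k+2)(12k+5)},\\
\Pf\bigl((j-i)\mu^{(3)}_{i+j-1}\bigr)&=\Bigl(\frac43\Bigr)^n\prod_{k=0}^{n-1}\frac{(12k+15)!\,(4k+5)!\,(2k+1)}{(8k+8)!\,(8k+11)!\,(12k+13)},\\
\Pf\bigl((j-i)\mu^{(4)}_{i+j-1}\bigr)&=\Bigl(\frac23\Bigr)^n(6n+1)!\prod_{k=0}^{n-1}\frac{(12k+6)!\,(4k+5)!\,(4k+3)}{(8k+5)!\,(8k+10)!\,(k+1)(3k+1)}.
\end{align*}
\end{corollary}

For $n=2$ the four Pfaffians are $255$, $152$, $2484$ and $84$.

\medskip
To prove the theorem, we fix $s$ and put $\xi=27/4$. The following table lists the generating function $\Phi(g)=\phi_1g+\phi_2g^2$ and the constants used below.
\[
\renewcommand\arraystretch{1.3}
\begin{array}{c|c|ccccc|c|c}
s&\Phi(g)&\epsilon&\eta&\kappa&\nu&\rho&(a,b,c)&\tau\\\hline
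1&g&\frac23&\frac12&1&\frac32&\frac12&(\frac16,\frac56,\frac32)&1\\
2&g^2&\frac13&\frac12&1&\frac12&\frac12&(-\frac16,\frac76,\frac32)&\frac12\\
3&g+g^2&\frac23&\frac12&2&\frac12&-\frac12&(\frac76,\frac{11}6,\frac72)&\frac32\\
4&3g-g^2&\frac23&\frac32&2&\frac32&\frac12&(\frac16,\frac56,\frac52)&\frac12
\end{array}
\]
Let $M=\max(\kappa,\nu)$. In every row we have
\begin{equation}\label{eq:rel}
\begin{gathered}
a=\epsilon-\rho,\qquad b=2-\epsilon-\rho,\qquad c=\kappa-\rho+1,\\
c-a-b=\eta,\qquad\rho+2M=\kappa+\nu+1 .
\end{gathered}
\end{equation}

Let $g_1=g$, $g_2=x^{1/2}+\cdots$ and $g_3=-x^{1/2}+\cdots$ be the roots of \eqref{eq:cubic}. The cubic is irreducible over $\C(x)$ and has discriminant $x^2(4x-27)$, so its Galois group is $S_3$. The group commutes with differentiation in $x$, which we denote by a prime. Put
\[
G_i=x^r\Bigl(\Phi(g_i)-\frac23\phi_2x\Bigr),\qquad G=G_1 .
\]
Since $\sum g_i=0$ and $\sum g_i^2=2x$, we have $G_1+G_2+G_3=0$. Define a skew-symmetric form on $\C[x]$ by
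\begin{equation}\label{eq:form}
\langle f,h\rangle=[x^{-1}]\,G\,(fh'-f'h)=[x^{-1}]\,f\,(2Gh'+G'h),
\end{equation}
where $[x^{-1}]$ is the coefficient in the expansion at $\infty$. The polynomial part of $G$ does not contribute, so $\langle x^i,x^j\rangle=(j-i)\mu^{(s)}_{i+j+r}$.

We call $(y_1,y_2,y_3)$ an {\sl alternating triple} if
\[
y_1=\Psi(g_2)-\Psi(g_3),\quad y_2=\Psi(g_3)-\Psi(g_1),\quad y_3=\Psi(g_1)-\Psi(g_2)
\]
for some polynomial $\Psi$ with coefficients in $\C(x)$. Then $y_1+y_2+y_3=0$, and $\pi\in S_3$ sends $y_i$ to $\operatorname{sgn}(\pi)\,y_{\pi(i)}$. One such triple is
\[
w_1=G_2-G_3,\qquad w_2=G_3-G_1,\qquad w_3=G_1-G_2 .
\]
It satisfies $w_2-w_3=-3G$. From $w_1=x^r(g_2-g_3)(\phi_1-\phi_2g)$ we see that $w_1$ has exact order $x^\nu$ at $\infty$, while $G$ has exact order $x^\kappa$.

Let $W=w_1w_2'-w_2w_1'$. It is the determinant with rows $(1,G_i,G_i')$, so $\pi$ sends $W$ to $\operatorname{sgn}(\pi)W$. Differentiating \eqref{eq:cubic} gives
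\begin{equation}\label{eq:der}
\begin{aligned}
x(4x-27)\,g_i'&=3g_i^2+(2x-9)g_i-2x,\\
x(4x-27)\,(g_i^2)'&=(4x-18)g_i^2+2xg_i-6x .
\end{aligned}
\end{equation}
Hence
\[
W=\pm x^{2r}(4x-27)^{-1/2}\bigl\{3\phi_1(\phi_1-3\phi_2)+2\phi_2(\phi_1-\phi_2)x\bigr\}.
\]
The expression in braces is $3$, $-2x$, $-6$, $-2(4x-27)$ for $s=1,2,3,4$. Thus
\begin{equation}\label{eq:W}
W=C\,x^{3\epsilon}(x-\xi)^{\eta-1}
\end{equation}
with a constant $C\ne0$. At $\infty$ it has exact order $x^{\kappa+\nu-1}$.

For $u$ in the $\C$-span of $w_1,w_2,w_3$, we define operators
\[
K_uf=2uf'+u'f,\qquad D_uf=\frac{2uf'-u'f}{W},
\]
and abbreviate $K_i=K_{w_i}$, $D_i=D_{w_i}$. Both depend linearly on $u$. The next lemma is the key to the proof.

\begin{lemma}\label{lem:key}
We have $K_uD_v=K_vD_u$ for all $u,v$. Given an alternating triple $(y_1,y_2,y_3)$, put
\begin{gather*}
Q=D_2y_1-D_1y_2,\\
\omega_1=K_2D_3y_1,\qquad\omega_2=K_3D_1y_2,\qquad\omega_3=K_1D_2y_3,
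\end{gather*}
and $P=(\omega_1+\omega_2+\omega_3)/3$. Then $P$ and $Q$ lie in $\C(x)$, and
\begin{equation}\label{eq:key}
2GQ'+G'Q=\omega_1-P .
\end{equation}
\end{lemma}

\begin{proof}
By bilinearity it suffices to prove the first claim for $u=w_1$ and $v=w_2$. Put $f_u=2uf'-u'f$. Then
\[
uf_v-vf_u=-Wf,\qquad u'f_v-v'f_u=-2Wf',\qquad uf_v'-vf_u'=Wf'-W'f .
\]
Hence
\[
(K_uD_v-K_vD_u)f=\frac{2(Wf'-W'f)-2Wf'}{W}+\frac{2W'f}{W}=0 .
\]

Since $\sum D_i=0$ and $\sum y_i=0$, we have
\[
Q=D_2y_1-D_1y_2=D_3y_2-D_2y_3=D_1y_3-D_3y_1 .
\]
So $Q$ is fixed by the $3$-cycles. The transposition $(12)$ sends $D_2y_1$ to $-D_1y_2$ and $D_1y_2$ to $-D_2y_1$, so it also fixes $Q$. By the first claim, $\pi\in S_3$ sends $\omega_i$ to $\omega_{\pi(i)}$. Thus $P,Q\in\C(x)$.

Finally, $K_3Q=\omega_1-\omega_2$ and $K_2Q=\omega_3-\omega_1$. Subtracting these and using $w_3-w_2=3G$, we obtain \eqref{eq:key}.
\end{proof}

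We want $P$ and $Q$ to be polynomials and $\omega_1$ to be small at $\infty$. For this purpose we take
\begin{equation}\label{eq:y}
y^{(n)}_1=x^{\rho-n}F(a+n,b+n;c+2n;\xi/x)\qquad(n\ge0).
\end{equation}

\begin{lemma}\label{lem:hyp}
The function $y_1^{(n)}$ is the first member of an alternating triple. All three members satisfy a second order Fuchsian equation with singular points $0,\xi,\infty$. Its exponents are $\epsilon,2-\epsilon$ at $0$, and $0,\eta$ at $\xi$. Moreover,
\begin{equation}\label{eq:dom}
y^{(n)}_2-y^{(n)}_3=d_nx^{n+\kappa}F(1+a-c-n,1+b-c-n;2-c-2n;\xi/x),
\end{equation}
where $d_n\ne0$. For $n\ge1$ we have $d_n=\lambda_nd_{n+1}$, with
\begin{equation}\label{eq:lambda}
\lambda_n=\xi^2\frac{(a+n)(b+n)(c-a+n)(c-b+n)}{(c+2n-1)(c+2n)^2(c+2n+1)} .
\end{equation}
\end{lemma}

\begin{proof}
Put $\xi/x=\sin^23\varphi$ with $\varphi$ near $0$. Then $g=3\sin\varphi/\sin3\varphi$, and $(g_2-g_3)^2=4x-3g^2=4x\cos^2\varphi$. Hence
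\[
g_2-g_3=2x^{1/2}\cos\varphi=2x^{1/2}F(-\tfrac16,\tfrac16;\tfrac12;\xi/x).
\]
We use Gauss's theorem on contiguous functions \cite[\S2.5]{AAR}. It says that, if none of $a_0,b_0,c_0,c_0-a_0,c_0-b_0$ is an integer, then every $F(a_0+k,b_0+l;c_0+m;z)$ with $k,l,m\in\mathbb Z$ is a $\C(z)$-linear combination of $F(a_0,b_0;c_0;z)$ and its derivative. In our table $\{a,b\}\equiv\{\pm\frac16\}$ and $c\equiv\rho\equiv\frac12$ modulo $1$. By \eqref{eq:der}, $y_1^{(n)}$ is therefore a $\C(x)$-linear combination of $g_2-g_3$ and $g_2^2-g_3^2$. This gives the triple.

The function \eqref{eq:y} satisfies a transformed hypergeometric equation with coefficients in $\C(x)$, and so do its Galois conjugates. The exponents follow from \eqref{eq:rel}, which also shows that the two local solutions at $\infty$ have orders $x^{\rho-n}$ and $x^{n+\kappa}$. The solution $y_2^{(n)}-y_3^{(n)}$ is fixed by $(23)$, so its expansion contains only integral powers of $x$. It is nonzero, since otherwise the three members would be equal by conjugation and hence zero. This proves \eqref{eq:dom}.

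Apply Gauss's relation
\[
F(a,b;c;z)=F(a,b+1;c+1;z)-\frac{a(c-b)}{c(c+1)}\,zF(a+1,b+1;c+2;z)
\]
three times in succession, the second time with the two upper parameters interchanged. Eliminating the two intermediate series gives
\[
xy^{(n)}_1=y^{(n-1)}_1+b_ny^{(n)}_1+\lambda_ny^{(n+1)}_1
\]
for some constant $b_n$. By conjugation, the functions \eqref{eq:dom} satisfy the same recurrence. The coefficient of $x^{n+\kappa+1}$ gives $d_n=\lambda_nd_{n+1}$.
\end{proof}

Let $P_n$, $Q_n$ and $\omega^{(n)}_1$ be the functions of Lemma~\ref{lem:key} for this triple.

\begin{lemma}\label{lem:poly}
$P_n$ and $Q_n$ are polynomials.
\end{lemma}

\begin{proof}
Both are rational. By \eqref{eq:W} and Lemma~\ref{lem:hyp}, their only possible finite poles are $0$ and $\xi$. Below, $w$ and $\hat w$ are any of the $w_i$, and $y$ is any of the $y_i^{(n)}$. All local expansions are Puiseux series and may be differentiated termwise.

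At $x=0$, the $g_i$ come from one power series in $x^{1/3}$ without constant term, by the three choices of the cube root. Integral powers of $x$ therefore cancel in $w$. It follows that
\[
w=C_1x^{2\epsilon}+O(x^{1+\epsilon}),\qquad y=C_2x^\epsilon+O(x).
\]
The leading terms of $2wy'$ and $w'y$ cancel, so $2wy'-w'y=O(x^{2\epsilon})$. Hence $D_wy=O(x^{-\epsilon})$ and $K_{\hat w}D_wy=O(x^{\epsilon-1})$. Both exponents exceed $-1$, so neither $P_n$ nor $Q_n$ has a pole at $0$.

At $x=\xi$, the functions $w$ and $y$ are power series in $z=(x-\xi)^{1/2}$. Suppose first that $\eta=\frac12$. Then $W$ has exact order $z^{-1}$, so $D_wy=O(1)$ and $K_{\hat w}D_wy=O(z^{-1})$. Again there is no pole.

Now suppose that $\eta=\frac32$, that is, $s=4$. One root $g_i$ is holomorphic at $\xi$, and the other two are $\frac32+O(z)$. Since $\Phi(g)=\frac94-(g-\frac32)^2$, the series $w$ has no term in $z^1$. The same is true of $y$, by its exponents. So $w'$ and $y'$ are bounded, and $f=D_wy=O(z^{-1})$. Thus $Q_n$ has no pole.

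The derivative $f'$ is $O(z^{-3})$ and has no term in $z^{-2}=(x-\xi)^{-1}$. As $\hat w$ has no term in $z^1$, the same two properties hold for $2\hat wf'+\hat w'f$, and hence for $P_n$. A rational function has only even powers of $z$, so $P_n$ has no pole.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:GX}]
Put $\tilde w=w_2-w_3=-3G$, so that $w_2=(-w_1+\tilde w)/2$ and $w_3=(-w_1-\tilde w)/2$. By linearity and Lemma~\ref{lem:key},
\begin{align}
Q_n&=\tfrac12D_{\tilde w}y_1^{(n)}-\tfrac12D_1\bigl(y^{(n)}_2-y^{(n)}_3\bigr),\label{eq:Q}\\
\omega_1^{(n)}&=\tfrac14\bigl(K_1D_1-K_{\tilde w}D_{\tilde w}\bigr)y_1^{(n)} .\label{eq:om}
\end{align}
We expand these at $\infty$, where both contain only integral powers of $x$. The constants $C_3,C_4$ below are nonzero and independent of $n$.

The first term of \eqref{eq:Q} begins with a constant times $(2\rho-2n-\kappa)x^{\rho-\nu-n}$. We have $\rho-\nu=-1$ for $s\ne2$, while $\rho=\nu$ and $2\rho=\kappa$ for $s=2$. So this term is always $O(x^{-1})$. From the second term and \eqref{eq:dom} we get
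\[
Q_n=C_3\,\sigma_nd_nx^n+O(x^{n-1}),\qquad\sigma_n=2n+2\kappa-\nu\ne0 .
\]
Thus $Q_n$ has degree exactly $n$. Let $p_n=Q_n/(C_3\sigma_nd_n)$ be its monic multiple.

Let $u$ be whichever of $w_1,\tilde w$ has the larger order $x^M$. The term of \eqref{eq:om} containing $u$ dominates the other. By the last relation in \eqref{eq:rel}, $D_uy_1^{(n)}$ begins with a constant times $(2\rho-2n-M)x^{1-M-n}$. Applying $K_u$, we obtain
\[
\omega_1^{(n)}=C_4\,(2n+M-2\rho)(2n+M-2)\,x^{-n}+O(x^{-n-1}).
\]

By \eqref{eq:form}, \eqref{eq:key} and Lemma~\ref{lem:poly}, we have $\langle x^i,Q_n\rangle=[x^{-1}]\,x^i\omega_1^{(n)}$. This vanishes for $i\le n-2$. Together with skew-symmetry, it shows that $\langle p_m,p_n\rangle=0$ unless $|m-n|=1$. If we define $U$ by $x^j=\sum_ku^k_jp_k$, then \eqref{eq:tri} holds with
\[
t_m=\langle p_m,p_{m+1}\rangle=\langle x^m,p_{m+1}\rangle=\frac{C_4\,\theta_m}{C_3\,d_{m+1}},
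\]
where $\theta_m=(2m+2+M-2\rho)(2m+M)/\sigma_{m+1}$. By Lemma~\ref{lem:hyp},
\begin{equation}\label{eq:t}
t_m=t_0\,\frac{\theta_m}{\theta_0}\,\lambda_1\lambda_2\cdots\lambda_m .
\end{equation}
Here $t_0=\langle1,x\rangle=\mu^{(s)}_{1+r}$ equals $3,2,10,2$ for $s=1,2,3,4$, in agreement with $t_0^{(s)}$. The ratios $\lambda_m\theta_m/\theta_{m-1}$ and $t^{(s)}_m/t^{(s)}_{m-1}$ also agree; their common values are listed in the Appendix. Hence $t_m=t_m^{(s)}$.
\end{proof}

We now relate this result to Theorem~\ref{th:bailey}. For a polynomial $f$, let $Sf$ be the polynomial part of $D_1(x^\kappa f)$ at $\infty$. We scale $S$ by a constant so that $Sx^n=\sigma_nx^n+\cdots$ for all $n$. The matrix of $S$ in the basis $x^j$, also denoted by $S$, is upper triangular. Put
\[
\gamma_j=\frac{\xi^j(c-a)_j(c-b)_j}{j!},\qquad
\hat u^k_j=\frac{\gamma_j}{\gamma_k}\binom jk\frac1{(c+2k)_{j-k}} .
\]

\begin{prop}\label{prop:link}
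In Theorem~\ref{th:GX} we may take $U=\operatorname{diag}(\sigma_k)\,(\hat u^k_j)\,S^{-1}$. Moreover, up to a nonzero constant factor, ${}^tSA^{(s)}S=(\gamma_i\gamma_jb^i_j)$, where $b^i_j$ is given by \eqref{eq:q1} with
\[
\alpha_k=(2k+c)\bigl\{(2k+c)^2-\tau^2\bigr\}\frac{(a+1)_k(b+1)_k}{(c-a)_k(c-b)_k} .
\]
\end{prop}

\begin{proof}
Let $R_n$ be the polynomial part of \eqref{eq:dom} divided by $d_nx^\kappa$. Explicitly,
\[
R_n=\sum_{i=0}^n\frac{\gamma_n}{\gamma_i}\binom ni\frac{(-1)^{n-i}}{(c+n+i-1)_{n-i}}\,x^i .
\]
The operator $f\mapsto D_1(x^\kappa f)$ maps series that are $O(x^{-1})$ to series that are $O(x^{-1})$. So \eqref{eq:Q} gives $SR_n=\sigma_np_n$.

The case $q=1$ of the inversion formula for Bailey pairs \cite{An} states that the triangular matrices with entries $\binom jk/(c+2k)_{j-k}$ and $(-1)^{j-k}\binom jk/(c+j+k-1)_{j-k}$ are mutually inverse. Hence $x^j=\sum_k\hat u^k_jR_k$ and $Sx^j=\sum_k\sigma_k\hat u^k_jp_k$. This proves the first claim.

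It also shows that $\langle Sx^i,Sx^j\rangle/(\gamma_i\gamma_j)$ has the form \eqref{eq:tri}, with $u^k_j$ as in \eqref{eq:q1ut} and with $\sigma_k\sigma_{k+1}t_k/(\gamma_k\gamma_{k+1})$ in place of $t_k$. The table gives $\sigma_k\sigma_{k+1}\theta_k=(2k+c)\{(2k+c)^2-\tau^2\}$, and \eqref{eq:lambda} gives
\[
\lambda_1\cdots\lambda_k=\xi^{2k}\frac{(a+1)_k(b+1)_k(c-a+1)_k(c-b+1)_k}{(c+1)_{2k}(c+2)_{2k}} .
\]
Substituting these into \eqref{eq:t} and comparing with \eqref{eq:q1ut}, we obtain $\alpha_k$.
\end{proof}

For example, if $s=1$, then $R_2=x^2-\frac{15}2x+9$ and $p_2=x^2-8x+\frac{143}{12}$. One checks directly that $\langle1,p_2\rangle=0$ and $\langle x,p_2\rangle=\frac{77}4=t^{(1)}_1$.

\section{Open problems}\label{sec:open}

The conjectures in \cite{IZ} are stated for five sequences of Gessel and Xin. The fifth is
\[
\mu^{(5)}_n=\frac{9n+5}{(n+1)(2n+1)}\binom{3n}n,
\]
with generating function $3g+2g^2$. Here all three $w_i$ vanish at $x=27/4$, and the proof of Lemma~\ref{lem:poly} does not carry over. We obtain no formula for this sequence, and small cases speak against a product of factorials. Indeed, $\Pf\bigl((j-i)\mu^{(5)}_{i+j+r}\bigr)_{0\le i,j\le2n-1}$ equals
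\[
2\cdot577,\qquad2081,\qquad2\cdot3^2\cdot17\cdot29\cdot12107
\]
for $(r,n)=(-1,2)$, $(0,2)$, $(1,3)$, and the numbers $577$, $2081$, $12107$ are prime. An evaluation as a single sum would be of interest.

The Bailey pairs in Proposition~\ref{prop:link} have evident $q$-analogues, but we do not know a $q$-analogue of the operator $S$. One might lead to a $q$-analogue of \eqref{eq:conj}.

Finally, the Hankel determinants of the ternary tree numbers count vertically symmetric alternating sign matrices \cite{GX}. We do not know a comparable interpretation of the values $3,255,300150,\dots$ of \eqref{eq:conj}.

\section*{Appendix: Term ratios}

For $s=1,2,3,4$, the number $\theta_m$ equals, respectively,
\[
\frac{4m+3}2,\quad\frac{4(m+1)(2m+1)}{4m+7},\quad\frac{4(m+1)(2m+5)}{4m+11},\quad\frac{4(m+1)(2m+3)}{4m+9} .
\]
For $m\ge1$, both $\lambda_m\theta_m/\theta_{m-1}$ and $t^{(s)}_m/t^{(s)}_{m-1}$ reduce to $\frac94$ times
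\begin{align*}
&\frac{(6m+1)(6m+5)(3m+2)(3m+4)}{(4m-1)(4m+1)(4m+3)(4m+5)}&&(s=1),\\
&\frac{(6m-1)(6m+7)(3m+1)(3m+5)(m+1)(2m+1)}{m(2m-1)(4m+1)(4m+3)(4m+5)(4m+7)}&&(s=2),\\
&\frac{(6m+7)(6m+11)(3m+5)(3m+7)(m+1)(2m+5)}{m(2m+3)(4m+5)(4m+7)(4m+9)(4m+11)}&&(s=3),\\
&\frac{(6m+1)(6m+5)(3m+5)(3m+7)(m+1)(2m+3)}{m(2m+1)(4m+3)(4m+5)(4m+7)(4m+9)}&&(s=4).
\end{align*}

\end{document}
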